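\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\E}{\operatorname{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{\bf Regeneration of multivariate Gaussian time series under long-range dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This article asks when a multivariate Gaussian linear process with short- and long-range dependent components can be cut, at random times, into independent and identically distributed pieces. We give an explicit criterion which decides the question outside a critical boundary. In particular, fractional Gaussian noise with $1/2<H<3/4$ is exactly a regenerative process, and hence a function of a null recurrent Harris chain. For $H>3/4$ it is not a function of any Harris recurrent chain. A multivariate series can also lose the property through the accumulated memory of its components, or through correlation with a short-range dependent component.
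\end{abstract}

\section{Introduction}

This work is concerned with whether a long-range dependent Gaussian time series can start afresh at random times.

Long-range dependence is usually modelled in one of two ways. The first uses linear processes with power-law coefficients, such as fractional Gaussian noise and FARIMA series; see Pipiras and Taqqu (2017). The second strings together independent regimes with heavy-tailed durations; see Taqqu and Levy (1986), Diebold and Inoue (2001) and Hsieh et al.\ (2007). Models of the second kind can imitate the autocovariances of the first kind and, after aggregation, its scaling limit. An exact renewal structure seems unlikely for the Gaussian models, since they are not even strongly mixing (Helson and Sarason, 1967). We show that it exists nevertheless, up to a sharp threshold.

We work in the following setting. Let $\{\varepsilon_n\}_{n\in\mathbb Z}$ be i.i.d.\ $\mathcal N(0,I_p)$ vectors and
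\begin{equation}\label{model}
X_n=\sum_{j\ge0}\Psi_j\varepsilon_{n+j},\qquad \sum_{j\ge0}\Psi_jz^j=(1-z)^{-D}\Phi(z)^{-1},
\end{equation}
where $D=\diag(d_1,\dots,d_p)$. The real $p\times p$ power series coefficients of $\Phi$ and $\Phi^{-1}$ are assumed to be $O(j^{-3-\delta})$ for some $\delta>0$. The components are
\begin{itemize}
\item[(L)] long-range dependent, with $d_k\in(0,\frac12)$, for $k\le p_1$;
\item[(S)] short-range dependent, with $d_k=0$, for $k>p_1$.
\end{itemize}
This is the multivariate FARIMA model read backwards in time. For $p=1$, and for independent components, the direction of time is immaterial.

We ask whether $X=(X_1,X_2,\dots)$ is regenerative: after an initial delay, is it a concatenation of i.i.d.\ cycles of random length? The answer depends on two numbers $\alpha$ and $\Theta$, defined in \eqref{Theta} below. The series is regenerative if $\alpha<1$ and $\Theta<1$. It is not a function of any Harris recurrent Markov chain if $\alpha>1$ or $\Theta>1$. For $p=1$ the threshold is $d=1/4$, that is $H=3/4$. This is also where the limit of the sample autocovariances changes from Brownian motion to the Rosenblatt process; see Horv\'ath and Kokoszka (2008) and, for multivariate series with mixed memory, D\"uker (2020).

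Regeneration for Markov chains goes back to Athreya and Ney (1978) and Nummelin (1978). Berbee and Bradley (1984) studied which stationary processes are functions of a Harris chain, and constructed a process with very strong mixing properties which is not. For chains with infinite memory, regeneration times were constructed by Lalley (1986), Berbee (1987) and Comets et al.\ (2002).

The last three works are the closest to ours, and we take from them the idea of extracting a common minorant from the conditional laws given a half-line. They require the influence of the coordinates beyond lag $j$ to be uniformly small, of order about $1/j$ or less. In \eqref{model} this influence is unbounded and typically of order $j^{-1/2}$. We therefore minorize whole scales at once, average over the position of the cut, and construct the law after a regeneration together with the cuts. To our knowledge, neither the existence nor the non-existence of regeneration times was known for a long-range dependent Gaussian series.

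Section \ref{s2} contains definitions and describes the conditional law given the future. Section \ref{s3} states the existence result. Section \ref{s4} states the converse and evaluates the thresholds. All proofs are in Section \ref{s5}.

\section{Preliminaries}\label{s2}

Let $P$ be the law of $X$ and $\theta$ the left shift. A \emph{word} is a finite sequence in $\RR^p$. We write $LR$ for a word $L$ followed by a sequence $R$, and $L0$ for $L$ followed by zeros. The law of $LR$ for independent $L\sim Q$ and $R\sim\nu$ is $Q\otimes\nu$. The letter $\gamma$ denotes a standard Gaussian law or density, and $\|\cdot\|_2$ is the $L^2$-norm.

We call $X$ \emph{regenerative} if, on an extension of the probability space, there are random integers $0=T_{-1}<T_0<T_1<\cdots$ such that the words $(X_{T_{l-1}+1},\dots,X_{T_l})$ are independent for $l\ge0$ and identically distributed for $l\ge1$. We call $X$ \emph{weakly regenerative} if there are random integers $0\le T_0<T_1<\cdots$, a constant $m_0\ge0$ and a law $\nu$ such that each $\theta^{T_l}X$ has law $\nu$ and is independent of $(T_0,\dots,T_l,(X_i)_{i\le T_l-m_0})$.

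A regenerative series is an instantaneous function of a time-homogeneous Harris recurrent Markov chain on a standard Borel space: take as state the unread part of the current word. Conversely, every function of such a chain is weakly regenerative, by splitting; see Asmussen (2003, Section VII.3).

For $s\in\RR$, let $a_1(s)\ge\dots\ge a_p(s)$ be the singular values of
\[
G(s)=\Phi(1)\,\diag\Big(\frac{\sin\pi d_k}{\cos\pi(d_k+\mathrm is)}\Big)_{k\le p}\,\Phi(1)^{-1},
\]
and put
\begin{equation}\label{Theta}
\alpha=\sup_s a_1(s),\qquad \Theta=-\frac1{2\pi}\int_\RR\sum_{k=1}^p\log(1-a_k(s))\,ds .
\end{equation}
Here $-\log(1-a)=\infty$ for $a\ge1$, so that $\alpha>1$ implies $\Theta=\infty$. Note that $a_1(s)=O(e^{-\pi|s|})$.

Fractional Gaussian noise with $H=d+\frac12>\frac12$ is of the form \eqref{model}. Indeed, its spectral density is $|1-e^{\mathrm i\lambda}|^{-2d}g(\lambda)$, where $g>0$ is smooth apart from a term $|\lambda|^{2+2d}$ times a smooth function near zero. So $g$ has Fourier coefficients $O(|j|^{-3-2d})$. By the Wiener--L\'evy theorem, so do $\log g$, the outer factor of $g$ and its inverse.

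We may assume $\delta<\frac12$ and $\delta\le d_k$ for $k\le p_1$. Put $\kappa=\delta/2$, $\Delta y_j=y_{j+1}-y_j$ and $\var_\ell(y)=\sum_{j\ge\ell}|\Delta y_j|$. If $y_j\to0$, then $|y_\ell|\le\var_\ell(y)$ and
\begin{equation}\label{abel}
\Big|\sum_{j=\ell}^n\langle x_j,y_j\rangle\Big|\le\sum_{j\ge\ell}|x_\ell+\dots+x_{j\wedge n}|\,|\Delta y_j| .
\end{equation}
The coefficients of $\Phi(z)(1-z)^D=\sum_j\Pi_jz^j$ satisfy $|\Delta^r\Pi_j|\le Cj^{-1-r-\delta}$ for $r=0,1,2$, and $\varepsilon_n=\sum_j\Pi_jX_{n+j}$.

The \emph{boxes} $\BB_A=\{R:|R_i|\le Ai^\kappa\text{ for all }i\ge1\}$ are compact in the product topology, and their union has probability one. A word $L$ is said to lie in $\BB_A$ if $L0\in\BB_A$. In that case $LR\in\BB_A$ for all $R\in\BB_A$. For a word $L$ of length $n$ and a sequence $R$ in some box, put
\[
x_j(L)=\sum_{k=0}^{j-1}\Pi_kL_{n+1-j+k}\quad(1\le j\le n),\qquad Y_j(R)=\sum_{k\ge1}\Pi_{j+k-1}R_k\quad(j\ge1).
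\]
The map $L\mapsto x(L)$ is a linear bijection, and
\begin{equation}\label{Ybasic}
Y_j(LR)=Y_j(L0)+Y_{j+n}(R),\qquad |\Delta^rY_j(R)|\le CAj^{-r-\kappa}\quad(R\in\BB_A,\ r\le2).
\end{equation}
If $X=LR$, then $x_j(L)+Y_j(R)=\varepsilon_{n+1-j}$, and these innovations are independent of $R$. Let $\gamma_n$ be the law on words of length $n$ under which $x(L)$ is standard Gaussian. It follows that, for $Q\ll\gamma_n$, the density of $Q\otimes P$ with respect to $P$ is
\begin{equation}\label{Lambda}
\Lambda(LR)=\frac{dQ}{d\gamma_n}(L)\exp\sum_{j\le n}\Big(\langle x_j(L),Y_j(R)\rangle+\tfrac12|Y_j(R)|^2\Big).
\end{equation}

Harg\'e (2004) proved that multiplying a centred Gaussian law by an even log-concave probability density does not increase the expectation of a convex function. Also, under $\gamma_n$ the sequence $L0$ has the law of $\E(X\mid\varepsilon_1,\dots,\varepsilon_n)$. Hence, for even log-concave $dQ/d\gamma_n$ and convex $f\ge0$,
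\begin{equation}\label{convex}
\E_Qf(L0)\le\E_{\gamma_n}f(L0)\le\E f(X).
\end{equation}

We use two standard facts about Gaussian vectors. A seminorm with second moment $\sigma^2$ satisfies $\E\exp(c\|\cdot\|^2/\sigma^2)\le2$ for a universal $c>0$. If $Z$ has covariance $\Gamma$ and $\lambda\|\Gamma\|\le\frac14$, then $\E\exp(\lambda|Z|^2)\le\exp(2\lambda\tr\Gamma)$.

\section{Existence of regeneration times}\label{s3}

The following is our main result.

\begin{theorem}\label{T1}
Let $X$ be given by \eqref{model}, with components satisfying (L) and (S). If $\alpha<1$ and $\Theta<1$, then $X$ is regenerative. The law of $\theta^{T_0}X$ can be chosen arbitrarily close to $P$ in total variation.
\end{theorem}

\begin{remark}\rm
The representation is exact, and it passes to every series $\{f(X_n)\}$ with $f$ measurable. So it covers Gaussian subordinated series of any Hermite rank.
\end{remark}

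\begin{remark}\rm
The following heuristic explains the two conditions. On a logarithmic scale, the dependence across a cut splits into modes in which $x+aZ$ and $Z$ are independent standard normal, with $a=a_k(s)$. Independence is produced by replacing the conditional density $\gamma(x+aZ)$ of $x$ by a fixed density $Q$. For $a<1$ and $Q=\mathcal N(0,1-a)$,
\[
\E\sup_x\frac{Q(x)}{\gamma(x+aZ)}=\frac1{1-a}.
\]
The modes on scales up to $N$ thus cost about $N^\Theta$, while about $N$ positions are available for the cut. The decomposition into product laws is in the spirit of the common information of Wyner (1975).
\end{remark}

\section{Non-existence and the resulting thresholds}\label{s4}

The next theorem shows that neither condition in Theorem \ref{T1} can be relaxed beyond its boundary.

\begin{theorem}\label{T2}
Let $X$ be given by \eqref{model}, with components satisfying (L) and (S).
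\begin{itemize}
\item[(i)] If $\Theta>1$, in particular if $\alpha>1$, then $X$ is not weakly regenerative. Hence it is not a function of a Harris recurrent Markov chain.
\item[(ii)] If $p_1\ge1$ and $X$ is weakly regenerative, then the probability that $(N,2N]$ contains one of the times $T_l$ tends to zero. In particular, the cycles in Theorem \ref{T1} then have infinite mean.
\end{itemize}
\end{theorem}

\begin{corollary}\label{C}
In the following, ``fails'' means that $X$ is not weakly regenerative.
\begin{itemize}
\item[(i)] Let $p\le3$ and let $\Phi(1)$ be diagonal. Then $X$ is regenerative if $\max_kd_k<\frac14$, and fails if $\max_kd_k>\frac14$. In particular, fractional Gaussian noise is regenerative for $\frac12<H<\frac34$ and fails for $H>\frac34$.
\item[(ii)] Four independent fractional Gaussian noises with $H<\frac34$ close enough to $\frac34$ fail jointly, although each is regenerative. Every model with $\sum_k\sin\pi d_k>2\pi$ fails.
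\item[(iii)] Let $p=2$, $D=\diag(d,0)$ and $\Phi\equiv\Sigma^{-1/2}$, where $\Sigma$ is a covariance matrix with correlation $\varrho$. Then $X$ is regenerative if $\tan^2\pi d+\varrho^2<1$, and fails if $\tan^2\pi d+\varrho^2>1$.
\end{itemize}
\end{corollary}

\begin{remark}\rm
In D\"uker (2020), the $(k,l)$ entry of the sample autocovariance has a Brownian limit when $d_k+d_l<\frac12$, and a limit of Rosenblatt type when $d_k+d_l>\frac12$. Part (i) shows that regeneration has the same threshold for up to three independent components. Parts (ii) and (iii) show that the two phenomena differ in general.
\end{remark}

\begin{remark}\rm
The boundary cases, including $H=\frac34$, remain open, as does the case of non-Gaussian innovations. Our construction gives no quantitative bound on the cycle lengths.
\end{remark}

\section{Proofs}\label{s5}

\subsection{Auxiliary results}

Write $Y=Y(X)$. The first lemma shows that $Y$ is asymptotically stationary in logarithmic time. Related kernels appear in the prediction theory of FARIMA series; see Inoue et al.\ (2018).

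\begin{lemma}\label{LY}
There is a stationary Gaussian process $\mathcal V$ with spectral density $GG^*/(2\pi)$ such that:
\begin{itemize}
\item[(i)] $\|Y_j-j^{-1/2}\mathcal V(\log j)\|_2\le C/j$;
\item[(ii)] $\|\Delta Y_j\|_2\le Cj^{-3/2}$, and $(j\Delta Y_j)_j$ has a bounded covariance operator on $\ell^2$;
\item[(iii)] under $\gamma_n$, $\|\Delta Y_j(L0)\|_2\le Cn^{1/2+\delta}j^{-2-\delta}$ for $j\ge n/2$;
\item[(iv)] $\|Y_j(\theta^mX)-Y_j\|_2\le C\sqrt m/j$ for $1\le m\le j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(1-z)^d=\sum_kc_kz^k$ and
\[
\sum_{u\ge0}\beta_{j,u}z^{j+u}=1-(1-z)^{-d}\sum_{k<j}c_kz^k .
\]
Since $(k+1)c_{k+1}=(k-d)c_k$, the derivative of the right-hand side is $jc_jz^{j-1}(1-z)^{-d-1}$. Hence
\[
\beta_{j,u}=\frac{jc_j}{j+u}\binom{u+d}{u},\qquad |\beta_{j,u}|+j|\beta_{j+1,u}-\beta_{j,u}|\le C\frac{((u+1)/j)^d}{j+u},
\]
and $\beta=0$ for $d=0$. From now on $\beta_{j,u}$ is the diagonal matrix of these numbers for $d=d_1,\dots,d_p$.

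Let $U_n=\sum_l(\Phi^{-1})_l\varepsilon_{n+l}$, which has a bounded spectral density. Put $Y_j^0=\sum_u\beta_{j,u}U_{u+1}$ for $j\ge1$, and $Y_j^0=U_{1-j}$ for $j\le0$. Comparing coefficients gives $Y_j=\sum_l\Phi_lY^0_{j-l}$. The terms with $l>j/2$ contribute $O(j^{-2-\delta})$ in $L^2$.

Now (ii) follows from the bound on $\beta$, because the kernel $((u+1)/j)^d/(j+u)$ is bounded on $\ell^2$ for $d<\frac12$ by Hilbert's inequality. For (iii), condition on $\varepsilon_1,\dots,\varepsilon_n$. This removes the terms with $u\ge n$, and the remaining ones have variance at most $C\sum_{k\le p_1}n^{1+2d_k}j^{-4-2d_k}$.

For (i), the bound on $\Delta Y^0$ gives $Y_j=\Phi(1)Y_j^0+O(j^{-3/2})$. Extend $\beta$ by zero to $u<0$. Since $\sum_u|\beta_{j,u}-\beta_{j,u-1}|^2\le Cj^{-2}$, replacing $U_{u+1}$ by $\Phi(1)^{-1}\varepsilon_{u+1}$ costs $O(1/j)$. By Stirling's formula, the step function $u\mapsto\beta_{j,\lfloor u\rfloor}$ is within $O(1/j)$ in $L^2(0,\infty)$ of
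\[
k(j,u)=-\diag\Big(\frac{\sin\pi d_k}{\pi}\,\frac{(u/j)^{d_k}}{j+u}\Big).
\]
Take a Brownian motion $W$ with $W(u+1)-W(u)=\varepsilon_{u+1}$ for integers $u\ge0$, and set
\[
\mathcal V(t)=e^{t/2}\int_0^\infty\Phi(1)k(e^t,u)\Phi(1)^{-1}\,dW(u).
\]
Then (i) holds. The substitution $u=e^{t'}$ turns $\mathcal V$ into a moving average. Its transfer function is $-G$, because $\int_\RR e^{zt}(1+e^t)^{-1}dt=\pi/\sin\pi z$ for $0<\operatorname{Re}z<1$.

Finally, (iv) follows from (i) and $\int|k(j,u)-k(j,u-m)|^2du\le Cm/j^2$, with $k$ extended by zero.
\end{proof}

Fix a mesh $h\le\frac12\log2$ such that $(\log2)/h$ is an integer. For large $i$, define the \emph{cells} $I_i=\{j:e^{ih}\le j<e^{(i+1)h}\}$ and put $V_i(y)=|I_i|^{-1/2}\sum_{j\in I_i}y_j$.

\begin{lemma}\label{LV}
There is a stationary Gaussian sequence $\bar V_i$ with $\|V_i(Y)-\bar V_i\|_2\le C_he^{-ih/2}$. Its spectral density $S_h/(2\pi)$ is continuous, and $S_h\le\alpha^2I$. If $\zeta$ is continuous on $[0,\alpha]$ and $|\zeta(a)|\le Ca$, then
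\[
\lim_{h\to0}\frac1{2\pi h}\int_{-\pi}^\pi\tr\zeta(S_h(\omega)^{1/2})\,d\omega=\frac1{2\pi}\int_\RR\sum_k\zeta(a_k(s))\,ds .
\]
\end{lemma}

\begin{proof}
Let $\phi_h(u)=(e^h-1)^{-1/2}e^{u/2}1_{[0,h)}(u)$ and $\bar V_i=\int\phi_h(t-ih)\mathcal V(t)\,dt$. The approximation follows from Lemma \ref{LY}(i). We have
\[
S_h(\omega)=\sum_{l\in\mathbb Z}h^{-1}|\hat\phi_h(s_l)|^2\,GG^*(s_l),\qquad s_l=(\omega+2\pi l)/h .
\]
The weights sum to one, since the translates of $\phi_h$ are orthonormal. Hence $S_h\le\alpha^2I$, and $|S_h(hs)|\le Ce^{-2\pi|s|}$ for $|s|\le\pi/h$. Moreover $S_h(hs)\to GG^*(s)$. Dominated convergence finishes the proof.
\end{proof}

We also use Szeg\H o's first limit theorem: the eigenvalues of the finite sections of a block Toeplitz matrix with continuous Hermitian symbol are asymptotically distributed as those of the symbol.

\subsection{Proof of Theorem \ref{T1}}

We first construct a minorant on each scale (Section \ref{ss1}). We then combine the cuts at all positions in $[N,2N)$ (Section \ref{ss2}), and finally exhaust the probability along a sparse sequence of values of $N$ (Section \ref{ss3}). Throughout, $\alpha<1$ and $\Theta<1$.

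\subsubsection{One scale}\label{ss1}

For an integer $b\ge2$, put $B_k=\{j:b^k\le j<b^{k+1}\}$. For sequences $y$ tending to zero, put $[y]_k=b^{k/2}\var_{b^k}(y)$.

\begin{proposition}\label{Pscale}
There are $r>1$, $\chi\in(0,1)$, $c_0\ge0$ and integers $b,k_0$ with the following property. For each $k\ge k_0$ there are a law $Q^{(k)}$ for $(x_j)_{j\in B_k}$ and a seminorm $\|\cdot\|_k$ such that, with $\varphi_k(y)=c_0+\frac12\|y\|_k^2$:
\begin{itemize}
\item[(i)] $dQ^{(k)}/d\gamma$ is even, log-concave and at most $e^{c_0}$;
\item[(ii)] $\frac{dQ^{(k)}}{d\gamma}(x)\exp\sum_{j\in B_k}(\langle x_j,y_j\rangle+\frac12|y_j|^2)\le e^{\varphi_k(y)}$ for all $x,y$;
\item[(iii)] $\sum_{j\in B_k}|y_j|^2\le\|y\|_k^2\le C[y]_k^2$;
\item[(iv)] $\E\exp(r\sum_{k=k'}^{k''}\varphi_k(Y))\le Cb^{\chi(k''-k')}$ for $k_0\le k'\le k''$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $r>1$ and $\chi_0<1$ such that $r^3\alpha<1$ and $-\frac1{2\pi}\int\sum_k\log(1-r^3a_k)<\chi_0$. Let $h$ be small. For small $\epsilon>0$, put $\tilde S=(S_h+\epsilon I)^{1/2}$ and $\mathcal C=\tilde S^{-1}-I$. Then
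\[
I+\mathcal C^{-1}=(I-\tilde S)^{-1},\qquad \mathcal M:=S_h^{1/2}(I+\mathcal C)S_h^{1/2}\le\tilde S .
\]
By Lemma \ref{LV} and $-r\log(1-a)\le-\log(1-r^3a)$, we have $r^3\mathcal M<I$ and
\begin{equation}\label{symb}
\frac r{2\pi h}\int_{-\pi}^\pi\log\det(I+\mathcal C^{-1})<\chi_0,\qquad -\frac1{2\pi h}\int_{-\pi}^\pi\log\det(I-r^3\mathcal M)<\chi_0 .
\end{equation}
These properties survive small uniform changes of $\mathcal C$. So we may assume $\mathcal C=\epsilon_0I+c^*c$, where $\epsilon_0>0$ and $c(\omega)=\sum_{l=0}^{l_0}c_le^{\mathrm il\omega}$ has real matrix coefficients.

Let $b$ be a large power of two. Then $B_k$ is a union of $(\log b)/h$ cells, indexed by an interval $\mathcal I$. Define the matrix $\mathcal C_k$ by
\[
\langle V,\mathcal C_kV\rangle=\epsilon_0\sum_{i\in\mathcal I}|V_i|^2+\sum_{i:\,[i,i+l_0]\subset\mathcal I}\Big|\sum_lc_lV_{i+l}\Big|^2 .
\]
Split $x$ into $V(x)=(V_i(x))_{i\in\mathcal I}$ and the vectors $x_i^\perp$ of deviations from the cell means. Under $Q^{(k)}$ these are independent, and $V(x)\sim\mathcal N(0,(I+\mathcal C_k^{-1})^{-1})$. Each $x_i^\perp$ has its law under $\gamma$, conditioned on all its partial sums being at most $h^{-1/4}|I_i|^{1/2}$ in norm. For small $h$ this event has probability at least $e^{-h^2}$.

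Let $v_i(y)=|I_i|^{1/2}\sum_{j,j+1\in I_i}|\Delta y_j|$. On the cell $I_i$ we have $|y^\perp_i|\le v_i(y)$. By summation by parts,
\[
\langle x_i^\perp,y\rangle\le h^{-1/4}v_i(y)\le\tfrac12\big(h^{5/4}+h^{-7/4}v_i(y)^2\big).
\]
Maximizing over $V(x)$ therefore gives (i)--(iii) with
\begin{align*}
c_0&=\tfrac12\log\det(I+\mathcal C_k^{-1})+|\mathcal I|(h^2+\tfrac12h^{5/4}),\\
\|y\|_k^2&=\langle V(y),(I+\mathcal C_k)V(y)\rangle+2h^{-7/4}\sum_{i\in\mathcal I}v_i(y)^2 .
\end{align*}
The matrix $\mathcal C_k\ge\epsilon_0I$ differs from a Toeplitz section by a matrix of bounded rank and norm. By Szeg\H o's theorem and \eqref{symb}, $rc_0\le(\chi_0/2+Ch^{1/4})\log b$ for large $b$.

For (iv), let $\mathcal J$ index the cells of $B_{k'}\cup\dots\cup B_{k''}$, and put $Z_i=(\sqrt{1+\epsilon_0}\,\bar V_i,\sum_lc_l\bar V_{i+l})$. For large $k_0$,
\[
\frac r2\sum_k\|Y\|_k^2\le\frac{r^2}2\sum_{i\in\mathcal J}|Z_i|^2+C'\sum_{i\in\mathcal J}|V_i(Y)-\bar V_i|^2+Ch^{1/4}\sum_{b^{k'}\le j<b^{k''+1}}|j\Delta Y_j|^2 ,
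\]
where $C$ depends neither on $h$ nor on $\mathcal C$. Apply H\"older's inequality, with exponent $r$ for the first term.

The symbol of $Z$ has the same non-zero eigenvalues as $\mathcal M$. Apply Jensen's inequality to the convex function $-\log(1-r^3\,\cdot\,)$ of a Toeplitz section. With \eqref{symb}, this gives
\[
\E\exp\Big(\frac{r^3}2\sum_{i\in\mathcal J}|Z_i|^2\Big)\le\exp(\chi_0h|\mathcal J|/2).
\]
The second term contributes a bounded factor if $k_0$ is large, by Lemma \ref{LV}. The third contributes at most $\exp(Ch^{1/4}\cdot h|\mathcal J|)$ if $h$ is small, by Lemma \ref{LY}(ii). So (iv) holds with $\chi=\chi_0+Ch^{1/4}$, which is below one for small $h$.
\end{proof}

\subsubsection{One stage}\label{ss2}

The next proposition produces a cut with probability about $q$. The price is a change of the law after the cut on an event of probability $o(q)$.

\begin{proposition}\label{Pstage}
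There are $\delta_1>0$ and a function $\epsilon(t)\to0$ such that the following holds for all large $t$. Let $q=e^{-t}$, let $A$ be large enough depending on $t$, and let $m\ge1$ and $\eta_0>0$. Then there exist
\begin{itemize}
\item an integer $N>m$ and a function $w$ with values in $(0,1]$, continuous on every box;
\item for $N\le n<2N$, a law $Q_n$ with bounded, even, log-concave density with respect to $\gamma_n$, and a Borel set $\mathcal A_n$ of words of length $n$ lying in $\BB_A$,
\end{itemize}
such that, with $\Lambda_n$ given by \eqref{Lambda} for $Q_n$:
\begin{itemize}
\item[(a)] $P(w<1)\le q^{1+\delta_1}$;
\item[(b)] $w(R)\le e^{\eta_0}w(LR)$ for $R\in\BB_A$ and words $L$ in $\BB_A$ of length at most $m$;
\item[(c)] for every $X\in\BB_A$,
\[
\frac qN\sum_{N\le n<2N}1_{\mathcal A_n}(X_1,\dots,X_n)\,\Lambda_n(X)\,(1_{\BB_A}w)(\theta^nX)\le w(X);
\]
\item[(d)] $Q_n(\mathcal A_n)\ge1-\epsilon(t)$, and the laws of the first $m$ letters under $Q_n$ and $P$ are within $\epsilon(t)$ in total variation.
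\end{itemize}
\end{proposition}

\begin{proof}
Fix $1/r<\beta<\beta'<1$ and $\chi<\chi'<1$. After $t$, $A$, $m$ and $\eta_0$, we choose in this order a small $\eta>0$ and large integers $k_1\ge k_0$, $N=b^K$ and $M$. Constants $C$ depend on none of these. Constants $C^*$ may depend on all of them except $N$ and $M$. Let $b^{K'}$ be the largest power of $b$ not exceeding $N/t^2$, so that $K-K'=O(\log t)$.

\medskip
\emph{Step 1: The laws $Q_n$.} Under $Q_n$ the following groups of coordinates $x_j$ are independent.
\begin{itemize}
\item For $j<b^{k_1}$, they are standard Gaussian conditioned on $|x_j|\le1$.
\item On $B_k$, for $k_1\le k<K'$, they have law $Q^{(k)}$.
\item In the \emph{top zone} $b^{K'}\le j\le n$, they are standard Gaussian conditioned on $|\sum_{i=b^{K'}}^jx_i|\le t^{1/5}\sqrt j$ for all $j$.
\end{itemize}
The last event has probability tending to one as $t\to\infty$, uniformly in $N$.

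Suppose this last conditioning is removed. The first $m$ letters are then an invertible linear image of $m$ standard Gaussian vectors plus an independent remainder. The remainder differs from its counterpart under $P$ only through innovations at positions beyond $N/2$. Their contribution tends to zero in $L^2$ as $N\to\infty$, by \eqref{convex} and $\sum_j|\Psi_j|^2<\infty$. This proves the second part of (d).

For $k_1\le k\le K'$, write $\Lambda_n=\Lambda_n^{<k}\Lambda_n^{\ge k}$ according to whether $j<b^k$ or $j\ge b^k$, and put
\[
\Sigma_k(y)=\sum_{l=k}^{K'-1}\varphi_l(y)+\frac12\sum_{b^{K'}\le j<2N}|y_j|^2 .
\]
Let $R\in\BB_A$ and $y=Y(R)$. By \eqref{abel}, \eqref{Ybasic} and Proposition \ref{Pscale}, for every word $L$ of length $n$,
\begin{equation}\label{outer0}
\Lambda_n^{<k_1}(LR)\le C^*,\qquad \log\Lambda_n^{\ge k}(LR)\le\Sigma_k(y)+1+Ct^{1/5}\sum_{l=K'}^K[y]_l .
\end{equation}
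Proposition \ref{Pscale} also gives
\begin{equation}\label{mom}
\E e^{r\Sigma_k(Y)}\le C(N/b^k)^\chi .
\end{equation}

\medskip
\emph{Step 2: Earlier cuts inside a word.} Let $N\le n'<n<2N$ with $\ell=n-n'>N^{(1-\chi')/2}$. Define $k$ by $\ell\in B_k$, and let $k'$ be the largest integer with $b^{k'}\le b^k(t+K-k)^{-2}$. Then $k_1\le k'\le K'$ for large $N$. For words $L$ of length $n$, put
\begin{gather*}
\bar\Lambda_{n',n}(L)=\Lambda_{n'}^{<k'}(L0)\exp\Big(1+b^{-k'/2}\max_{j<b^{k'}}\Big|\sum_{i\le j}x_{\ell+i}(L)\Big|\Big),\\
\Xi_n(L)=\frac1N\sum_{n'}(N/b^{k'})^{\chi'}\bar\Lambda_{n',n}(L),
\end{gather*}
where the sum is over the $n'$ just described. Note that $x_{\ell+i}(L)=x_i'+y_i'$, where $x'=x(L_1\cdots L_{n'})$ and $y'=Y(L_{n'+1}\cdots L_n0)$. Hence \eqref{abel} and \eqref{Ybasic} give
\begin{equation}\label{inner}
\Lambda_{n'}^{<k'}(LR)\le\bar\Lambda_{n',n}(L)\qquad\text{whenever }[Y(R)]_k\le t+K-k .
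\end{equation}
Indeed, under this condition the perturbation $(Y_{i+\ell}(R))_{i\ge1}$ of $y'$ has total variation at most $b^{-k'/2}$.

We claim that $\E_{Q_n}\bar\Lambda_{n',n}\le C$. The variable depends only on the $x_j(L)$ with $j<b^{k+2}$. At the cost of a bounded factor, we may replace $Q_n$ by $\gamma$ on $B_k\cup B_{k+1}$ and on the top zone. Then, given $y'$, the vectors $x_i'+y_i'$ with $i<b^{k'}$ are standard Gaussian. By \eqref{Lambda}, the factor $\Lambda_{n'}^{<k'}(L0)$ changes the law of $(x_i')_{i<b^{k'}}$ into its law under $Q_{n'}$, independent of $y'$.

By Harg\'e's inequality and \eqref{convex}, it remains to bound the exponential moments of
\[
b^{-k'/2}\max_{j<b^{k'}}\Big|\sum_{i\le j}\varepsilon_i\Big|\qquad\text{and}\qquad b^{-k'/2}\sum_{i<b^{k'}}|Y_i| .
\]
Both are Gaussian seminorms with bounded second moments, and the claim follows. Consequently
\begin{equation}\label{Xi}
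\E_{Q_n}\Xi_n\le C\sum_{k\le K}b^{-(1-\chi')(K-k)}(t+K-k)^2\le Ct^2 .
\end{equation}

\medskip
\emph{Step 3: Good words and good sequences.} Below, conditions on $[y]_k$ are imposed for $k_1\le k\le K$, and conditions on $\Sigma_k$ for $k_1\le k\le K'$.

Let $\mathcal A_n$ be the set of words $L$ of length $n$ in $\BB_A$ such that $\Xi_n(L)\le t^3$ and $y=Y(L0)$ satisfies
\begin{gather*}
[y]_k\le t^{1/4}+K-k,\qquad \Sigma_k(y)\le t^{1/2}+\chi\log(N/b^k),\\
\sum_{j\ge N}(j/N)^{1+\kappa}|\Delta y_j|\le t^{1/4}N^{-1/2}.
\end{gather*}
By Lemma \ref{LY}(ii), $\|[Y]_k\|_2\le C$. Markov's inequality, together with \eqref{convex}, \eqref{mom}, \eqref{Xi} and Lemma \ref{LY}(iii), gives the first part of (d) when $A\ge t$.

Let $\mathcal G$ be the set of $Z\in\BB_A$ for which $y=Y(Z)$ satisfies
\begin{gather*}
[y]_k\le t^{3/5}+K-k,\qquad \Sigma_k(y)\le\beta t+\chi\log(N/b^k),\\
\frac12\sum_{N\le j\le3Nt^2}|y_j|^2\le\beta t,\qquad \var_{Nt^2}(y)\le N^{-1/2}.
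\end{gather*}
Under $P$, the first and last conditions fail with probability at most $Ce^{-t^{6/5}/C}$. By \eqref{mom} and Proposition \ref{Pscale}(iv), the other two fail with probability at most $Ct^2e^{-r\beta t}$. Here the sum over $k$ converges because $r>1$. As $r\beta>1$, we obtain $P(\mathcal G^c)\le q^{1+\delta_1}$ for large $t$ and $A$.

Let $\mathcal G^*\subset\BB_A$ consist of all sequences $L^1\cdots L^uZ$ with $u\ge0$, $L^i\in\bigcup_n\mathcal A_n$ and $Z\in\mathcal G$. We claim that every $z\in Y(\mathcal G^*)$ satisfies
\begin{equation}\label{Gstar}
[z]_k\le3t^{3/5}+K-k,\qquad \Sigma_k(z)\le\beta t+Ct^{3/4}+\chi'\log(N/b^k).
\end{equation}
This is clear for $u=0$. For $u\ge1$, \eqref{Ybasic} gives $z=Y(L^10)+z'+z''$. Here $z''_j=Y_{j+\bar n}(Z)$ for some $\bar n\ge N$, and $z'$ is the sum of the $Y(L^i0)$, $i\ge2$, each shifted by at least $(i-1)N$. Hence
\[
\var_1(z')\le Ct^{1/4}N^{-1/2},\qquad \var_1(z'')\le t^{3/5}N^{-1/2},
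\]
and the first bound in \eqref{Gstar} follows.

Next, $\sum_{l<K'}\|z'+z''\|_l^2\le Ct^{6/5}b^{K'}/N\le1$. So the first sum in $\Sigma_k(z)$ is at most $\Sigma+\sqrt{2\Sigma}+1$, where $\Sigma=\Sigma_k(Y(L^10))$. This is at most $Ct^{1/2}+\chi'\log(N/b^k)$.

On $b^{K'}\le j<2N$, the Euclidean norms of $Y(L^10)$ and $z'$ are $O(t^{1/4})$. The norm of $z''$ is at most $\sqrt{2\beta t}$, by the third condition defining $\mathcal G$ if $\bar n\le Nt^2$, and by the fourth otherwise. This proves \eqref{Gstar}.

\medskip
\emph{Step 4: The weight.} Define
\[
\mathsf d(R,R')=\sum_{j\ge1}(j\wedge M)|\Delta Y_j(R-R')|,\qquad w(R)=\exp(-\eta\,\mathsf d(R,\mathcal G^*)).
\]
The pseudometric $\mathsf d$ is continuous on every box, and hence so is $w$. Since $w=1$ on $\mathcal G$, (a) holds. For $L$ and $R$ as in (b), \eqref{Ybasic} and the bounds on $\Pi_j$ give $\mathsf d(LR,R)\le CAm^2$, whatever $M$ is. So (b) holds for $\eta=\eta_0/(CAm^2)$.

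Now let $L\in\mathcal A_n$ and $R\in\BB_A$. Choose $Z\in\mathcal G^*$ with $\mathsf d(R,Z)\le\mathsf d(R,\mathcal G^*)+1/\eta$, and put
\[
y=Y(R),\quad z=Y(Z),\quad e=y-z,\quad g=\eta\sum_{j\le M}(j\wedge N)|\Delta e_j| .
\]
Prepending $L$ to both sequences shifts $e$ by $n\ge N$ places, so $\eta\,\mathsf d(LR,LZ)\le\eta\,\mathsf d(R,Z)-g$. Since $LZ\in\mathcal G^*$,
\begin{equation}\label{gain}
w(R)\le e^{1-g}w(LR).
\end{equation}
For large $M$, \eqref{Ybasic} gives $\var_M(e)\le1/(\eta N)$. Therefore
\begin{equation}\label{evar}
\var_\ell(e)\le\frac{g+1}{\eta\,(\ell\wedge N)}\qquad(\ell\ge1).
\end{equation}

Every seminorm satisfies $\frac12\|y\|^2-\frac12\|z\|^2\le\|y\|\,\|e\|$. By \eqref{Ybasic} and \eqref{evar},
\[
\varphi_l(y)-\varphi_l(z)\le C[y]_l[e]_l\le CAb^{-\kappa l}(g+1)/\eta .
\]
The sum of these errors over $l\ge k_1$ is at most $(g+1)/4$ if $k_1$ is large. In the same way, replacing $y$ by $z$ in the top zone terms of \eqref{outer0} costs at most $C^*N^{-\kappa}(g+1)\le(g+1)/4$.

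Combine this with \eqref{outer0}, \eqref{Gstar} and \eqref{gain}, and use $Ct^{4/5}\log t=o(t)$. For large $t$ and $k_1\le k\le K'$ we get
\begin{equation}\label{outer}
\Lambda_n(LR)\frac{w(R)}{w(LR)}\le e^{\beta't-g/2}(N/b^k)^{\chi'}\Lambda_n^{<k}(LR).
\end{equation}
In particular, taking $k=k_1$, the left-hand side is at most $C^*N^{\chi'}e^{-g/2}$.

\medskip
\emph{Step 5: Proof of (c).} Fix $X\in\BB_A$ and divide (c) by $w(X)$. Call $n$ \emph{active} if its term is non-zero, and let $g_n$ be the corresponding value of $g$. The active $n$ with $g_n>2\log N$ contribute at most $C^*N^{\chi'-1}$ in total.

If there are other active positions, let $n$ be the largest one with $g_n\le2\log N$. The positions $n'$ with $0\le n-n'\le N^{(1-\chi')/2}$ contribute at most $C^*N^{(\chi'-1)/2}$.

For each remaining active $n'<n$, take $k$ and $k'$ as in Step 2. Since $b^{k+1}>N^{(1-\chi')/2}$, the bounds \eqref{Gstar} and \eqref{evar} give $[Y(\theta^nX)]_k\le t+K-k$ for large $N$. Apply \eqref{outer} at $n'$ with index $k'$, and then \eqref{inner}. These positions contribute at most
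\[
qe^{\beta't}\,\Xi_n(X_1,\dots,X_n)\le t^3e^{-(1-\beta')t}\le\tfrac12 .
\]
The total is at most one for large $N$.
\end{proof}

\subsubsection{Exhaustion}\label{ss3}

We apply Proposition \ref{Pstage} successively with $q_k=1/(k+k^*)$, $k\ge1$, where $k^*$ is large. The boxes satisfy $A_0\le A_1\le\cdots$ and $A_k\to\infty$, with $A_0$ large. Stage $k$ supplies $N_k$ and $w_k$, and we take $m\ge2N_{k-1}$ in it, with $N_0=1$. So the ranges $[N_k,2N_k)$ are disjoint. Put
\[
W_k=1_{\BB_{A_0}}w_1\cdots w_k,\qquad W=\lim_kW_k .
\]
Since $\sum_kq_k^{1+\delta_1}<\infty$, (a) shows that $\E W$ is as close to one as we wish. Let $\nu=WP/\E W$.

We treat two targets at the same time: $\mathcal T_k=1$ and $\mathcal T_k=W_k$. For each of them we construct bounded functions $f_n\ge0$ on words, vanishing unless $n$ belongs to a stage and the word is in $\mathcal A_n$, such that on every box
\begin{equation}\label{inv}
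U_k(X):=\sum_{n<2N_k}f_n(X_1,\dots,X_n)\Lambda_n(X)W_k(\theta^nX)\le(1-2^{-k})\mathcal T_k(X).
\end{equation}
We start with $U_0=0$. Suppose that \eqref{inv} holds for $k$, let $r_k=(1-2^{-k})\mathcal T_k-U_k\in[0,1]$, and choose $A_{k+1}$.

For large $m$ there is a Borel function $\underline r$ of the first $m$ letters, with values in $[0,1]$, such that
\[
\E\underline r\ge\E r_k-P(\BB_{A_{k+1}}^c)-1/(k+1),
\]
and $\underline r\le r_k$ at all $X\in\BB_{A_{k+1}}$ with $|X_i|\le A_0i^\kappa$ for $i>m$. To see this, note that $r_k$ is a finite linear combination of products of three kinds of factors:
\begin{itemize}
\item bounded functions of finitely many letters;
\item continuous functions on the compact set $\BB_{A_{k+1}}$;
\item indicators $1_{\BB_{A_0}}\circ\theta^n$.
\end{itemize}
In each indicator, keep only the constraints on $X_1,\dots,X_m$. For the $X$ under consideration this leaves $\mathcal T_k$ unchanged and can only increase $U_k$. Then evaluate at $X_1\cdots X_m0$, subtract the oscillation in the remaining letters, and take the positive part. The oscillation tends to zero uniformly as $m\to\infty$, so the result converges to $r_k$ pointwise on $\BB_{A_{k+1}}$.

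Take $m$ large enough for both targets, and such that $\E\sup_{i>m}|X_i|/(A_0i^\kappa)\le1/(k+1)$. Apply Proposition \ref{Pstage} with $\eta_0$ satisfying $e^{\eta_0}(1-2^{-k})\le1-2^{-k-1}$. For $N_{k+1}\le n<2N_{k+1}$, put
\[
f_n(L)=\frac{q_{k+1}}{N_{k+1}}\,\underline r(L_1,\dots,L_m)\,1_{\mathcal A_n}(L)\,1\{|L_i|\le A_0i^\kappa\text{ for }i>m\}.
\]
Use (b) for the old terms of $U_{k+1}$ and (c) for the new ones. This gives
\[
U_{k+1}\le w_{k+1}(e^{\eta_0}U_k+r_k)\le e^{\eta_0}(1-2^{-k})w_{k+1}\mathcal T_k\le(1-2^{-k-1})\mathcal T_{k+1},
\]
which completes the induction.

Let $\mu_k=\sum_{n<2N_k}\int f_n\,dQ_n$. Then $\E U_k=\mu_k\E W_k$, so $\mu_k$ increases to a finite limit $\mu$. With $\mathcal T=\lim_k\mathcal T_k$, we have $\E r_k\to\E\mathcal T-\mu\E W\ge0$. By (d) and \eqref{convex},
\[
\mu_{k+1}-\mu_k\ge q_{k+1}(\E r_k-o(1)).
\]
Since $\sum_kq_k=\infty$, this forces $\E\mathcal T=\mu\E W$.

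Letting $k\to\infty$ in \eqref{inv} gives $\sum_nf_n\Lambda_n\,W\circ\theta^n\le\mathcal T$. Both sides have the same expectation, so they are equal almost surely. That is,
\[
\mathcal TP=\sum_n(f_nQ_n)\otimes(WP).
\]
The two targets thus yield probability laws $F^0$ and $F$ on non-empty words with
\[
P=F^0\otimes\nu,\qquad \nu=F\otimes\nu .
\]
By iteration, $P$ is the law of a concatenation of independent words with laws $F^0,F,F,\dots$. The end points of these words can be realized on an extension of the original probability space. This proves Theorem \ref{T1}. \qed

\subsection{Proof of Theorem \ref{T2}}

Suppose that $X$ is weakly regenerative. Choosing $n$ with $\Pr(T_0=n)>0$ gives $\Pr(T_0=n)\,\nu\le P$. So $w_\nu=d\nu/dP$ exists and is bounded.

Fix a mesh $h$ and $\epsilon\in(0,1)$. In this section constants may depend on $h$, $\epsilon$ and $\nu$. Let $q_K$ be the probability that some $T_l$ lies in $(e^{Kh}+m_0,2e^{Kh}]$. These intervals cover all large integers, so $\sum_Kq_K=\infty$ by the Borel--Cantelli lemma.

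\subsubsection{One window}

Let $J\ge1$, let $K-J$ be large, and put $V(y)=(V_i(y))_{K-J\le i<K}\in\RR^{pJ}$. Let $\lambda\in(0,\frac12)$ and $\ell=\lfloor ue^{(K-J)h}\rfloor\ge m_0\vee1$, where $u=u(\lambda)>0$ is small. The interval defining $q_K$ is covered by at most $3e^{Jh}/u$ windows $(n_0+m_0,n_0+m_0+\ell]$ with $n_0\ge\lfloor e^{Kh}\rfloor$.

Fix such a window, and let $E$ be the event that it contains some $T_l$. On $E$, let $\tau$ be the first such time. Put
\[
\xi=V(x(X_1\cdots X_{n_0})),\qquad D_i=V(Y(\theta^{n_0+i}X)),\qquad \bar D=\max_{0\le i\le2\ell}|D_i-D_0| .
\]
Conditionally on $E$, the vectors $\xi$ and $D_{\tau-n_0}$ are independent, and the second has the law of $V(Y)$ under $\nu$. On the other hand, given $\theta^{n_0}X$, the vector $\xi$ has density $\gamma(\cdot+D_0)$.

Let $f$ be the density of $\xi$ given $E$, and let $\gamma_\epsilon$ be the $\mathcal N(0,\epsilon^2I)$ density. Let $g$ be the law of $V(Y)$ under $\nu$, convolved with $\gamma_\epsilon$. Then, for almost all $x$ and all $v$,
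\begin{equation}\label{dom0}
\Pr(E)f(x)g(v)\le\E\Big[\gamma(x+D_0)\max_i\gamma_\epsilon(v-D_i)\Big].
\end{equation}

By Lemma \ref{LY}(iv), $\E|D_i-D_{i'}|^2\le Cu|i-i'|/\ell$. The fourth moment is at most three times the square of this. The maximal inequality of M\'oricz (1976) therefore gives $\E\bar D^4\le Cu^2$. So we can fix $u$, independently of $J$ and $K$, such that
\[
\E\exp\big(\bar D^2/(2\epsilon^2\lambda^2)\big)\le2 .
\]
Insert $|v-D_i|^2\ge(1-\lambda)|v-D_0|^2-\bar D^2/\lambda$ into \eqref{dom0} and apply H\"older's inequality. The right-hand side becomes at most $2e^{C\lambda J}\mathsf p(x,v)^{1-\lambda}$. Here $\mathsf p$ is the joint density of $\xi$ and $D_0+\epsilon\mathcal N$, with $\mathcal N$ an independent standard Gaussian vector.

Let $\sigma_i^2$ be the eigenvalues of the covariance of $D_0$, which are bounded by Lemma \ref{LV}. Put
\[
\hat a(\sigma)=\frac{\sigma^2}{(\sigma^2+\epsilon^2+\epsilon^2\sigma^2)^{1/2}},\qquad \hat A=\diag(\hat a(\sigma_i)).
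\]
Rotate $x$ and $v$ to the eigenbasis and rescale the coordinates by factors bounded above and below. This turns $\mathsf p$ into $\gamma(z)\gamma(x+\hat Az)$. Keeping the names $f$ and $g$ for the transformed densities, we obtain
\begin{equation}\label{dom}
\Pr(E)f(x)g(z)\le2e^{C\lambda J}\big[\gamma(z)\gamma(x+\hat Az)\big]^{1-\lambda}.
\end{equation}
The density $g=g_{K,J}$ does not depend on the window.

\subsubsection{The law $\nu$ is close to $P$ on most scales}

Under $P$, let $\tilde V_i=V_i(Y)+\epsilon\mathcal N_i$ with independent standard Gaussian $\mathcal N_i$. Then $g_{K,J}/\gamma$ is the conditional expectation of $w_\nu$ given $(\tilde V_i)_{K-J\le i<K}$.

By Lemma \ref{LV}, the covariance operator of $(\tilde V_i)_i$, for $i$ large, lies between $\epsilon^2I$ and $CI$. Each index $i$ is used by at most $J$ values of $K$. So the orthogonal projections $\mathsf P_K$ of the first Wiener chaos onto the spans of these vectors satisfy $\sum_K\mathsf P_K\le CJ$. On the chaos of order $n\ge1$, the conditional expectation acts as $\mathsf P_K^{\otimes n}\le\mathsf P_K\otimes I$. Hence
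\begin{equation}\label{bessel}
\sum_K\|g_{K,J}/\gamma-1\|_{L^2(\gamma)}^2\le CJ\|w_\nu\|_2^2\le CJ .
\end{equation}

\subsubsection{Proof of part (i)}

Let $\tilde a=\hat a\wedge(1-\epsilon)$, which increases to $\sigma\wedge1$ as $\epsilon\downarrow0$. By monotone convergence and Lemma \ref{LV}, we can choose $\epsilon$ and then $h$ such that
\[
\Theta':=-\frac1{2\pi h}\int_{-\pi}^\pi\log\det\big(I-\tilde a(S_h^{1/2})\big)\,d\omega>1 .
\]
Let $\tilde A=\diag(\tilde a(\sigma_i))$. By Lemma \ref{LV} and Szeg\H o's theorem, as $J\to\infty$ and uniformly in $K\ge2J$,
\[
-J^{-1}\log\det(I-\tilde A)\to h\Theta',\qquad J^{-1}\tr\big(\tilde A(I-\tilde A)^{-1}\big)\to m_1
\]
for some $m_1\ge h\Theta'$. Put $\iota=(m_1-h\Theta')/2$ and $\varsigma=h(\Theta'-1)/4$, and take $\lambda<\varsigma/2$.

By Chebyshev's inequality, the symmetric set
\[
\mathcal S=\{z:\ |\langle z,\tilde Az\rangle-Jm_1|\le\lambda J,\ |z|^2\le2pJ/\epsilon\}
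\]
has probability tending to one under $\mathcal N(0,(I-\tilde A)^{-1})$. On $\mathcal S$, the density of this law with respect to $\gamma$ is at most $e^{J(\iota+\lambda)}$ for large $J$. Therefore $\gamma(\mathcal S)\ge\frac12e^{-J(\iota+\lambda)}$.

Call $K\ge2J$ \emph{$J$-bad} if $\gamma\{g_{K,J}<\gamma/2\}\ge e^{-J(\iota+\varsigma)}$. By \eqref{bessel}, at most $CJe^{J(\iota+\varsigma)}$ values of $K$ are $J$-bad. Let $J$ be large and let $K\ge2J$ be any other value. Then the symmetric set
\[
\mathcal S'=\{z\in\mathcal S:\ g(z)\wedge g(-z)\ge\gamma(z)/2\}
\]
satisfies $\gamma(\mathcal S')\ge\frac14e^{-J(\iota+\lambda)}$.

We have $\frac12|x+\hat Az|^2\ge\langle x,z\rangle+\langle z,\tilde Az\rangle-\frac12|z|^2$. Inserting this into \eqref{dom} gives
\[
\Pr(E)f(x)\,1_{\mathcal S'}(z)\gamma(z)\le4e^{C\lambda J-Jm_1}(2\pi)^{-pJ}e^{-(1-\lambda)\langle x,z\rangle}.
\]
We now use the functional Santal\'o inequality of Ball; see Artstein-Avidan et al.\ (2004). It states that if $f_1,f_2\ge0$ on $\RR^n$, $f_2$ is even and $f_1(x)f_2(z)\le e^{-\langle x,z\rangle}$, then $\int f_1\int f_2\le(2\pi)^n$. It yields $\Pr(E)\gamma(\mathcal S')\le4e^{C\lambda J-Jm_1}$.

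Sum over the windows and use $m_1=2\iota+h\Theta'$. If $\lambda$ was fixed small enough, then for large $J$
\[
q_K\le\frac Cu\exp\big(-J(\iota+h(\Theta'-1)-C\lambda)\big)\le e^{-J(\iota+3\varsigma)} .
\]
Thus, for every large $J$, at most $CJe^{J(\iota+\varsigma)}$ values of $K$ satisfy $q_K>e^{-J(\iota+3\varsigma)}$. Grouping the $q_K$ by size, we get
\[
\sum_Kq_K\le C+C\sum_JJe^{-2\varsigma J}<\infty .
\]
This contradiction proves (i).

\subsubsection{Proof of part (ii)}

Take $J=1$ and any $h$ and $\epsilon$. Since $p_1\ge1$, the covariance of $\bar V_i$ is non-zero. So the largest entry of $\hat A$, say the first, is at least some $c>0$ for large $K$. Fix $\lambda<\min(c^2/4,1/2)$.

By \eqref{bessel}, $g_{K,1}/\gamma\to1$ in $L^2(\gamma)$. Hence, for each $\rho>0$ and all large $K$, there is a point $z$ within distance one of $(\rho,0,\dots,0)$ with $g(\pm z)\ge\gamma(z)/2$. Using \eqref{dom} at both $z$ and $-z$ gives
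\[
\Pr(E)f(x)\le C\exp\Big(\tfrac\lambda2|z|^2-\tfrac{1-\lambda}2\big(|x|^2+|\hat Az|^2\big)\Big).
\]
Integrate over $x$ and sum over the boundedly many windows. This gives $\limsup_Kq_K\le C_\lambda e^{-c^2\rho^2/16}$ for every large $\rho$, so $q_K\to0$.

Every interval $(N,2N]$ is covered by boundedly many of the intervals defining the $q_K$, which proves the first claim. Cycles with finite mean would contradict it by the law of large numbers. \qed

\subsection{Proof of Corollary \ref{C}}

Put
\[
a_d(s)=\Big|\frac{\sin\pi d}{\cos\pi(d+\mathrm is)}\Big|=\frac{\sin\pi d}{\sqrt{\cosh^2\pi s-\sin^2\pi d}} .
\]
If $\Phi(1)$ is diagonal, then $\alpha=\max_k\tan\pi d_k$ and $\Theta=\sum_k\Theta(d_k)$. Here $\Theta(d)=-\frac1{2\pi}\int\log(1-a_d)$ is increasing and continuous on $[0,\frac14]$.

For $a=a_{1/4}=(\cosh2\pi s)^{-1/2}$ we have
\[
\int_\RR a\,ds=\frac{\mathrm B(\frac14,\frac12)}{2\pi}=0.8346\ldots,\qquad -\int_\RR\log(1-a^2)\,ds=\frac{3\pi}8 .
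\]
Since $-\log(1-a)=\log(1+a)-\log(1-a^2)$ and $a\log2\le\log(1+a)\le a$, it follows that $0.279<\Theta(\frac14)<0.321$. With Theorems \ref{T1} and \ref{T2}, this gives (i) and the first statement of (ii).

For general $\Phi$, the sum of the singular values of $G(s)$ is at least the sum of the moduli of its eigenvalues. Hence
\[
2\pi\Theta\ge\sum_k\sin\pi d_k\int_\RR\frac{ds}{\cosh\pi s}=\sum_k\sin\pi d_k ,
\]
which completes (ii).

In (iii), $G(s)$ has rank at most one and $a_1(s)=a_d(s)/\sqrt{1-\varrho^2}$. So $\alpha=\tan\pi d/\sqrt{1-\varrho^2}$ and $a_1(s)\le\alpha/\cosh\pi s$. If $\alpha<1$, then
\[
\Theta\le-\frac1{2\pi}\int_\RR\log\Big(1-\frac1{\cosh\pi s}\Big)ds=\frac38 ,
\]
and the two theorems give the claim. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Artstein-Avidan, S., Klartag, B. and Milman, V. (2004). The Santal\'o point of a function, and a functional form of the Santal\'o inequality. \emph{Mathematika} 51, 33--48.

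Asmussen, S. (2003). \emph{Applied Probability and Queues}, 2nd ed. Springer.

Athreya, K. B. and Ney, P. (1978). A new approach to the limit theory of recurrent Markov chains. \emph{Trans. Amer. Math. Soc.} 245, 493--501.

Berbee, H. (1987). Chains with infinite connections: uniqueness and Markov representation. \emph{Probab. Theory Related Fields} 76, 243--253.

Berbee, H. and Bradley, R. C. (1984). A limitation of Markov representation for stationary processes. \emph{Stochastic Process. Appl.} 18, 33--45.

Comets, F., Fern\'andez, R. and Ferrari, P. A. (2002). Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12, 921--943.

Diebold, F. X. and Inoue, A. (2001). Long memory and regime switching. \emph{J. Econometrics} 105, 131--159.

D\"uker, M.-C. (2020). Limit theorems in the context of multivariate long-range dependence. \emph{Stochastic Process. Appl.} 130, 5394--5425.

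Harg\'e, G. (2004). A convex/log-concave correlation inequality for Gaussian measure and an application to abstract Wiener spaces. \emph{Probab. Theory Related Fields} 130, 415--440.

Helson, H. and Sarason, D. (1967). Past and future. \emph{Math. Scand.} 21, 5--16.

Horv\'ath, L. and Kokoszka, P. (2008). Sample autocovariances of long-memory time series. \emph{Bernoulli} 14, 405--430.

Hsieh, M.-C., Hurvich, C. M. and Soulier, P. (2007). Asymptotics for duration-driven long range dependent processes. \emph{J. Econometrics} 141, 913--949.

Inoue, A., Kasahara, Y. and Pourahmadi, M. (2018). Baxter's inequality for finite predictor coefficients of multivariate long-memory stationary processes. \emph{Bernoulli} 24, 1202--1232.

Lalley, S. P. (1986). Regenerative representation for one-dimensional Gibbs states. \emph{Ann. Probab.} 14, 1262--1271.

M\'oricz, F. (1976). Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 299--314.

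Nummelin, E. (1978). A splitting technique for Harris recurrent Markov chains. \emph{Z. Wahrsch. Verw. Gebiete} 43, 309--318.

Pipiras, V. and Taqqu, M. S. (2017). \emph{Long-Range Dependence and Self-Similarity}. Cambridge University Press.

Taqqu, M. S. and Levy, J. B. (1986). Using renewal processes to generate long-range dependence and high variability. In \emph{Dependence in Probability and Statistics}, 73--89. Birkh\"auser.

Wyner, A. D. (1975). The common information of two dependent random variables. \emph{IEEE Trans. Inform. Theory} 21, 163--179.

\endgroup
\end{document}
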